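# The bilinear Bogolyubov theorem has the same exponent as the linear one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subseteq\mathbb F_p^n\times\mathbb F_p^n$ have density $\delta$, and put $L=\log_2(4/\delta)$. We show that $O(1/\varepsilon)$ horizontal and vertical difference operations produce a set containing a bilinear variety of codimension $O_\varepsilon(L^{2+\varepsilon})$. The best previous exponent was $8$, for $p=2$. More generally, any exponent in the linear Bogolyubov theorem transfers to the bilinear theorem with an arbitrarily small loss. For sets whose rows and columns are subspaces we obtain codimension $O(L\log L)$, which improves $O(L^3)$ and is optimal up to the factor $\log L$.

## 1. Introduction

Fix a prime $p$; implied constants may depend on it. All vector spaces are finite-dimensional over $\mathbb F_p$. For $A\subseteq G\times H$, the *row* at $y$ is $A_y=\{x:(x,y)\in A\}$, and columns are defined similarly. Put
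$$\mathsf hA=\{(x-x',y):(x,y),(x',y)\in A\},\qquad \mathsf vA=\{(x,y-y'):(x,y),(x,y')\in A\}.$$
Words in $\mathsf h,\mathsf v$ act from right to left. A *bilinear variety* is a set
$$B=\{(x,y)\in G'\times H':\beta_1(x,y)=\dots=\beta_r(x,y)=0\},$$
where $G',H'$ are subspaces and the $\beta_i$ are bilinear forms. Its *codimension* is $\operatorname{codim}G'+\operatorname{codim}H'+r$. Since $\mathsf hB=\mathsf vB=B$, a set containing $B$ still contains it after further operations.

### Previous results

Let $A$ have density $\delta>0$ and write $L=\log_2(4/\delta)$. The bilinear Bogolyubov theorem says that, for a fixed word $w$, the set $wA$ contains a variety whose codimension is bounded in terms of $\delta$.

| Source | Length of $w$ | Codimension |
|---|---|---|
| Bienvenu–Lê [1] | 6 | $\exp\exp\exp(L^{O(1)})$ |
| Gowers–Milićević [3] | 5 | $\exp\exp(L^{O(1)})$ |
| Hosseini–Lovett [4] | 9 | $O(L^{80})$, refinable to $L^{64+o(1)}$ |
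| [9, Theorem 5.3], for $p=2$ | 15 | $O(L^8)$ |

Call $A$ *transverse* if each nonempty row and column is a subspace. Such a set itself contains a variety of bounded codimension [3]. The best known bound is $O(L^3)$, due to Milićević [7].

Call $\gamma\ge1$ a *linear exponent* if there are $j,C$ such that, for every set $S$ of density $\alpha>0$ in an $\mathbb F_p$-space, $jS-jS$ contains a subspace of codimension at most $C\log^\gamma(2/\alpha)$. Sanders [8] proved that $4$ is a linear exponent, with $j=2$. By [9, Theorem 5.1], so is $2$, with $j=2p+2$; see also [10] for $p=2$. The polynomial Bogolyubov conjecture asserts that $1$ is a linear exponent.

### New results

**Theorem 1.** For every $0<\varepsilon\le1$ there is a word $w$ of length $O(1/\varepsilon)$ such that, for every $A\subseteq G\times H$ of density $\delta$, the set $wA$ contains a bilinear variety of codimension $O_\varepsilon(L^{2+\varepsilon})$.

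**Theorem 2.** If $\gamma$ is a linear exponent and $\varepsilon>0$, then the bilinear theorem holds, for some fixed word, with codimension $O_{\gamma,\varepsilon}(L^{\gamma+\varepsilon})$. Conversely, if it holds with codimension $O(L^\gamma)$, then $\gamma$ is a linear exponent. Thus the linear and bilinear exponents have the same infimum.

Even Sanders's theorem therefore gives the exponent $4+\varepsilon$.

**Theorem 3.** There is a word $w$ of length $O(\log L)$ such that, for every $A$ of density $\delta$, the set $wA$ contains a variety of codimension $O(L\log L)$ defined using $O(L)$ bilinear forms. In particular, every transverse set of density $\delta$ contains such a variety.

A variety of codimension $r$ has density at least $p^{-r}$. So Theorem 3 is optimal up to the factor $\log L$.

As with the earlier improvements, our words are longer than their predecessors. We do not obtain $O(L)$ with a fixed word, which would imply the polynomial Bogolyubov conjecture.

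All three theorems follow from the next one. Its proof is self-contained and uses no Freiman-type theorem.

**Theorem 4.** Let $d,m\ge2$ be integers. Suppose that every row of $A\subseteq G\times H$ contains a subspace of codimension at most $d$. Then, for some $T=O(1+\log d/\log m)$, the set $(\mathsf{hv})^TA$ contains a variety of codimension $O(m^{23}d\log d)$ defined using $O(md)$ bilinear forms.

Following Hosseini and Lovett [4], we study the annihilators $U_y$ of the subspaces in the rows. The operation $\mathsf{hv}$ essentially replaces $U_z$ by $U_z\cap(U_y+U_{y+z})$. As in Milićević [7], we parametrise such subspaces by matrix-valued approximate homomorphisms. Here, however, errors are measured by average dimension, and each application of $\mathsf{hv}$ divides the error by $m$. Two tools keep the cost low: a stability theorem in the rank metric with a linear bound (Theorem 8), and a regularity lemma for bilinear forms with nearly linear cost (Proposition 11).

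## 2. Random subspaces

Variables under an expectation are independent and uniform in $H$ unless stated otherwise. Given $j$ nonnegative random variables, some outcome makes each at most $j$ times its mean. We use this whenever we *fix* random choices. Write $\partial_sf(z)=f(z+s)-f(z)$.

For subspaces $X,Y$ of a space $V$ and a linear map $f$ into $V$, put
$$\dim(X\mid Y)=\dim(X+Y)-\dim Y,\qquad \operatorname{rk}(f\mid Y)=\dim(\operatorname{im}f\mid Y).$$
The quantity $\dim(X\mid Y)$ is increasing and subadditive in $X$, and decreasing in $Y$. Also,
$$\dim(X\mid Z)\le\dim(X\mid Y)+\dim(Y\mid Z),\qquad \dim(X\mid Y\cap Y')\le\dim(X\mid Y)+\dim(X\mid Y').$$
By projecting onto $Y+Y'$, we can split any $f$ as
$$f=g'-g+\rho,\qquad \operatorname{im}g\subseteq Y,\quad \operatorname{im}g'\subseteq Y',\quad \operatorname{rk}\rho=\operatorname{rk}(f\mid Y+Y').\tag{1}$$

**Lemma 5.** If $W_0,\dots,W_n$ are i.i.d. random subspaces of a fixed space $U$, then
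$$\mathbb E\dim(W_0\mid W_1+\dots+W_n)\le\tfrac1n\,\mathbb E\dim(U\mid W_0).$$

*Proof.* The numbers $\Delta_j=\mathbb E\dim(W_0\mid W_1+\dots+W_j)$ are nonincreasing. By symmetry, $\Delta_1+\dots+\Delta_n=\mathbb E\dim(W_0+\dots+W_n\mid W_0)$. ∎

**Lemma 6.** Let $(P,Q),(P',Q'),(P_1,Q_1),(P_2,Q_2),\dots$ be i.i.d. pairs of subspaces, with sums $W=P+Q$, $W'=P'+Q'$ and $W_i=P_i+Q_i$. Put
$$\kappa=\mathbb E\Big[\sum_{i\le2n}\dim P_i-\dim\sum_{i\le2n}P_i\Big],\qquad S=W_1+\dots+W_n.$$
Then $\mathbb E\dim(W\cap W'\mid S)\le(2\,\mathbb E\dim Q+\kappa)/n$.

*Proof.* Given $W$, the spaces $W\cap W_i$ are i.i.d., so the expected dimension increments of their partial sums are nonincreasing. The first $n$ of these spaces lie in $W\cap S$. Hence
$$n\,\mathbb E\dim(W\cap W'\mid S)\le\mathbb E\dim(W\cap S)\le\mathbb E\dim Q+\mathbb E\dim(P\cap S).$$
Moreover,
$$\sum_{n<i\le2n}\dim(P_i\mid S)\ge\dim\sum_{i\le2n}P_i-\dim S\ge\dim\sum_{i\le2n}P_i-\sum_{i\le n}(\dim P_i+\dim Q_i).$$
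Taking expectations gives $n\,\mathbb E\dim(P\cap S)\le\kappa+n\,\mathbb E\dim Q$. ∎

A *linear system of dimension $D$* is a linear map $\ell:H\to\operatorname{Hom}(\Lambda,V)$, $y\mapsto\ell_y$, with $\dim\Lambda=D$. We write $P_y=\operatorname{im}\ell_y$, so that $P_{y\pm z}\subseteq P_y+P_z$. Define
$$\kappa_n=\mathbb E\big[nD-\dim(P_{y_1}+\dots+P_{y_n})\big].$$
This is nondecreasing in $n$. For random $b_1,\dots,b_j$, let $\kappa_n^{b}$ be the same quantity for the induced system in $V/(P_{b_1}+\dots+P_{b_j})$. We have factored out at most $jD$ dimensions, so
$$\mathbb E_b\,\kappa_n^b\le\kappa_{n+j}.\tag{2}$$

**Lemma 7.** Let $\ell$ be a linear system of dimension $D$ with $\kappa_{3n^2}\le w$. Let $Q(z,s)$ be subspaces with $\mathbb E\dim Q(z,s)\le w$, and put $W(z,s)=P_z+P_s+Q(z,s)$. For each $y\in H$, let $\Lambda_y$ be a vector space and let $f_y,c_y:H\to\operatorname{Hom}(\Lambda_y,V)$ be arbitrary functions. Suppose that $g(y,z,s)=\partial_sf_y(z)-c_y(s)$ satisfies
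$$\operatorname{im}g(y,z,s)\subseteq W(z,s),\qquad \mathbb E\operatorname{rk}\big(g(y,z,s)\mid W(y+z,s)\big)\le\eta.$$
Then there is a subspace $Z$ with
$$\dim Z\le4n^2D+2n^3w,\qquad \mathbb E_{y,z,s,t}\operatorname{rk}(\partial_s\partial_tf_y(z)\mid Z)\le8\eta+30w/n.$$

*Proof.* Choose $b_1,\dots,b_n$ at random and put $Y_s=\sum_jW(b_j,s)$. For fixed $s$, the points $z$ and $y+z$ are independent and uniform. Apply Lemma 6 in $V/P_s$ to the pair $(P_z,Q(z,s))$, and average over $s$ using (2). This gives
$$\mathbb E\dim\big(W(z,s)\cap W(y+z,s)\mid Y_s\big)\le3w/n.$$
Consequently $\mathbb E\operatorname{rk}(g(y,z,s)\mid Y_s)\le\eta+3w/n$. Since
$$\partial_s\partial_tf_y(z)=g(y,z+t,s)-g(y,z,s)=g(y,z+s,t)-g(y,z,t),$$
we obtain
$$\mathbb E\operatorname{rk}(\partial_s\partial_tf_y(z)\mid Y_s\cap Y_t)\le4\eta+12w/n.$$

Now $Y_s=\sum_jP_{b_j}+P_s+Q'_s$, where $Q'_s=\sum_jQ(b_j,s)$ has mean dimension at most $nw$. Given the $b_j$, apply Lemma 6 in $V/\sum_jP_{b_j}$ to the pair $(P_s,Q'_s)$, with $n^2$ samples. For $Z=Y_{s_1}+\dots+Y_{s_{n^2}}$ with random $s_i$, we get, again by (2),
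$$\mathbb E\dim(Y_s\cap Y_t\mid Z)\le(2nw+w)/n^2\le3w/n,\qquad \mathbb E\dim Z\le2n^2D+n^3w.$$
Add the two errors and fix the $b_j$ and $s_i$. ∎

## 3. Stability in the rank metric

For $\phi:H\to\operatorname{Hom}(\Lambda,V)$, define $\operatorname{def}\phi=\mathbb E_{z,s,t}\operatorname{rk}\partial_s\partial_t\phi(z)$.

**Theorem 8.** There is an absolute constant $C$ such that every $\phi$ admits an affine map $\Phi:H\to\operatorname{Hom}(\Lambda,V)$ with $\mathbb E_z\operatorname{rk}(\phi(z)-\Phi(z))\le C\operatorname{def}\phi$.

Kazhdan and Ziegler [6] posed and studied this stability problem, in its worst-case form. We use the familiar scheme of repeatedly reducing the defect, as in Kazhdan [5].

*Proof.* Let $r=\operatorname{def}\phi$. It suffices to find $\phi'$ with
$$\operatorname{def}\phi'\le r/2,\qquad \mathbb E\operatorname{rk}(\phi-\phi')=O(r).$$
Indeed, defects are integer multiples of $|H|^{-3}$, so iteration reaches a map of defect zero. That map is affine, and the distances sum to $O(r)$.

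By averaging, choose $z_0$ such that, with $c(s)=\partial_s\phi(z_0)$ and $e(z,s)=\partial_s\phi(z)-c(s)$, we have $\mathbb E\operatorname{rk}e(z,s)\le r$. Note the identity
$$e(z+a,y)-e(z,y)=e(y+z,a)-e(z,a).\tag{3}$$

Let $m=2000$. Choose $z_1,a_1,\dots,a_m$ at random. Put $C_z=\sum_j\operatorname{im}e(z,a_j)$, and let $\pi_y$ be a projection of $\Lambda$ onto $\ker e(z_1,y)$. By (3), the map $e(z,y)$ sends $\sum_j\ker e(z+a_j,y)$ into $C_z+C_{y+z}$. Lemma 5, applied for each $y$ with $U=\Lambda$, gives
$$\mathbb E\dim\Big(\ker e(z_1,y)\Bigm|\sum_j\ker e(z+a_j,y)\Big)\le r/m.$$
We can therefore fix $z_1$ and the $a_j$ so that
$$\mathbb E\dim C_z\le3mr,\qquad \mathbb E\operatorname{rk}(1-\pi_y)\le3r,\qquad \mathbb E\operatorname{rk}\big(e(z,y)\pi_y\mid C_z+C_{y+z}\big)\le3r/m.$$

By (1), write $e(z,y)\pi_y=\psi'_y(z)-\psi_y(z)+\rho_y(z)$, where $\operatorname{im}\psi_y(z)\subseteq C_z$, $\operatorname{im}\psi'_y(z)\subseteq C_{y+z}$ and $\mathbb E\operatorname{rk}\rho_y(z)\le3r/m$. Define
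$$f_y(z)=\phi(z)\pi_y-\psi_y(z)=\phi(y+z)\pi_y-c(y)\pi_y-\psi'_y(z)-\rho_y(z).$$
The two expressions give
$$\partial_sf_y(z)-c(s)\pi_y=e(z,s)\pi_y-\partial_s\psi_y(z)=e(y+z,s)\pi_y-\partial_s\psi'_y(z)-\partial_s\rho_y(z).$$
Thus Lemma 7 applies with the zero linear system and
$$Q(z,s)=C_z+C_{z+s}+\operatorname{im}e(z,s),\qquad w=7mr,\qquad \eta=6r/m,\qquad n=m^2.$$
It gives $Z$ with $\dim Z\le14m^7r$ and $\mathbb E\operatorname{rk}(\partial_s\partial_tf_y(z)\mid Z)\le258r/m$.

Let $\Pi$ be a projection of $V$ with kernel $Z$. Then
$$\mathbb E_y\operatorname{def}(\Pi f_y)\le258r/m,\qquad \mathbb E_{y,z}\operatorname{rk}(\phi(z)-\Pi f_y(z))\le(3+3m+14m^7)r.$$
Fix $y$ and take $\phi'=\Pi f_y$. Its defect is at most $516r/m\le r/2$. ∎

## 4. Linearising additive relations between subspaces

In the next proposition, the dimension of the new system and the new error depend on $k$ but not on $D$. This is what allows iteration.

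**Proposition 9.** Let $m\ge2$ be an integer and $k>0$. Let $\ell$ be a linear system of dimension $D$ with $\kappa_{4m^{12}}\le k$. Let $U_y=P_y+J_y$, where the subspaces $J_y$ satisfy $\mathbb E\dim J_y\le k$, and put
$$R(y,z)=U_z\cap(U_y+U_{y+z}).$$
Then there are a subspace $Z$ of dimension $O(m^{22}(D+k))$ and a linear system $\ell'$ of dimension $O(mk)$, with images $P'_z$, such that
$$\mathbb E\dim\big(R(y,z)\mid Z+P_z+P'_z\big)=O(k/m).$$

*Proof.* **Step 1: a parameter space independent of $z$.** Put $\Xi(y,z)=J_y\cap(U_z+U_{y+z})$. Choose $z_1,\dots,z_{m^2}$ and $a_1,\dots,a_{m^4}$ at random, and define
$$N_y=\sum_i\Xi(y,z_i),\qquad Z_0=\sum_jP_{a_j},\qquad C_z=J_z+\sum_jJ_{z+a_j},\qquad T_z=Z_0+P_z+C_z.$$
Then $U_z\subseteq T_z$ and $\Xi(y,z+a_j)\subseteq T_z+T_{y+z}$ for every $j$.

Lemma 5, applied inside $J_y$, gives $\mathbb E\dim(\Xi(y,z)\mid N_y)\le k/m^2$. It also gives, for each $i$,
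$$\mathbb E\dim\Big(\Xi(y,z_i)\Bigm|\sum_j\Xi(y,z+a_j)\Big)\le k/m^4.$$
Sum over $i$ and use (2). We can fix the $z_i$ and $a_j$ so that
$$\mathbb E\dim(\Xi(y,z)\mid N_y)\le3k/m^2,\qquad \mathbb E\dim(N_y\mid T_z+T_{y+z})\le3k/m^2,\tag{4}$$
and so that the induced system in $V/Z_0$ has $\kappa_{3m^{12}}\le3k$.

By (1), the inclusion $\iota_y:N_y\to V$ splits as
$$\iota_y=f'_y(z)-f_y(z)+\rho_y(z),\tag{5}$$
where $\operatorname{im}f_y(z)\subseteq T_z$, $\operatorname{im}f'_y(z)\subseteq T_{y+z}$ and $\mathbb E\operatorname{rk}\rho_y(z)\le3k/m^2$.

**Step 2: the maps $f_y$ are nearly affine.** By (5), $\partial_sf_y=\partial_sf'_y+\partial_s\rho_y$. Hence Lemma 7 applies in $V/Z_0$ with
$$c_y=0,\qquad Q(z,s)=C_z+C_{z+s},\qquad w=3m^4k,\qquad \eta=6k/m^2,\qquad n=m^6.$$
We obtain $Z_1\supseteq Z_0$, of dimension $O(m^{22}(D+k))$, with
$$\mathbb E\operatorname{rk}(\partial_s\partial_tf_y(z)\mid Z_1)=O(k/m^2).$$
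Apply also Lemma 6 in $V/Z_0$ to the pair $(P_z,C_z)$, with $m^6$ samples, and fix the samples. After adding their span to $Z_1$, which preserves the dimension bound, we have
$$\mathbb E\dim(T_z\cap T_{y+z}\mid Z_1)=O(k/m^2).\tag{6}$$
For each $y$, apply Theorem 8 to $f_y$ modulo $Z_1$ and lift the result to $V$. This gives affine maps $\Phi_y:H\to\operatorname{Hom}(N_y,V)$ with
$$\mathbb E\operatorname{rk}(f_y(z)-\Phi_y(z)\mid Z_1)=O(k/m^2).\tag{7}$$

**Step 3: these maps account for $R(y,z)$.** Put
$$R_0=U_z\cap(J_y+U_{y+z}),\qquad R_1=U_z\cap(N_y+U_{y+z}).$$
Since $P_y\subseteq P_z+P_{y+z}$, we have $R(y,z)\subseteq P_z+R_0$. Since $R_0\subseteq\Xi(y,z)+U_{y+z}$, we have
$$\dim(R_0\mid R_1)=\dim(R_0\mid N_y+U_{y+z})\le\dim(\Xi(y,z)\mid N_y).$$

Let $u\in R_1$, and write $u=\lambda+u'$ with $\lambda\in N_y$ and $u'\in U_{y+z}$. By (5),
$$u+f_y(z)\lambda=u'+f'_y(z)\lambda+\rho_y(z)\lambda\in T_z\cap\big(T_{y+z}+\operatorname{im}\rho_y(z)\big).$$
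The last space contains $T_z\cap T_{y+z}$ with codimension at most $\operatorname{rk}\rho_y(z)$. Combining these facts with (4), (6) and (7) yields
$$\mathbb E\dim\big(R(y,z)\mid Z_1+P_z+\operatorname{im}\Phi_y(z)\big)=O(k/m^2).\tag{8}$$

**Step 4: a few values of $y$ suffice.** We have $P_z\subseteq R(y,z)\subseteq U_z$. For random $y_1,\dots,y_m$, Lemma 5, applied for each $z$, gives
$$\mathbb E\dim\Big(R(y,z)\Bigm|\sum_iR(y_i,z)\Big)\le k/m.\tag{9}$$
Define
$$\Lambda'=\bigoplus_iN_{y_i},\qquad \ell'_z(\lambda_1,\dots,\lambda_m)=\sum_i\big(\Phi_{y_i}(z)-\Phi_{y_i}(0)\big)\lambda_i,\qquad Z=Z_1+\sum_i\operatorname{im}\Phi_{y_i}(0).$$
Then $\mathbb E\dim\Lambda'\le mk$ and $\dim Z\le\dim Z_1+\dim\Lambda'$. By (9) and $m$ applications of (8), the required error has expectation $O(k/m)$. Fix the $y_i$. ∎

## 5. Regularity at nearly linear cost

The usual regularisation of $D$ bilinear forms removes combinations of rank $O(D)$ one at a time, at a cost of $O(D^2)$ in codimension. We instead allow combinations of low rank, and show that there are few of them.

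A *box* is a product $\Pi=G'\times H'$ of subspaces. Its codimension is $\operatorname{codim}G'+\operatorname{codim}H'$. Entropy $\mathbf H$ and mutual information $\mathbf I$ are taken to base $p$.

**Lemma 10.** Let $X$ be a random element of a space of bilinear forms of dimension at most $t$, and let $r=\mathbb E\operatorname{rk}X$. For each integer $n\ge1$ there is a random box $\Pi$, coupled with $X$, such that $X|_\Pi=0$ almost surely and
$$\mathbf I(X;\Pi)\le2t/n,\qquad \mathbb E\operatorname{codim}\Pi\le12nr.$$

*Proof.* We first halve the expected rank. Let $X_1=X,X_2,\dots,X_n$ be i.i.d., and put $S=\sum_iX_i$ and $S'=S-X$. By independence, $\mathbf I(X;S')=0$ and
$$n\,\mathbf I(X;S)=\sum_i\mathbf I(X_i;S)\le\mathbf H(S)\le t.$$
Let $G'$ be the left kernel of $S$, and $H'$ the right kernel of $S'$. Each has expected codimension at most $nr$.

The form $X=S-S'$ vanishes on $G'\times H'$. So the images of $G'$ and $H'$ are orthogonal in the nondegenerate pairing induced by $X$, and
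$$\operatorname{rk}X|_{G'\times H}+\operatorname{rk}X|_{G\times H'}\le\operatorname{rk}X.$$
Hence one of the two random boxes $G'\times H$ and $G\times H'$ leaves expected rank at most $r/2$. It has expected codimension at most $nr$, and mutual information at most $t/n$ with $X$.

Now iterate. At step $i=0,1,\dots$, condition on the previous boxes, and apply this construction to the restriction of $X$ to the current box, with $n(i+1)^2$ in place of $n$. By the chain rule, the total information is at most $\sum_it/(n(i+1)^2)\le2t/n$. The total expected codimension is at most $\sum_in(i+1)^22^{-i}r=12nr$.

The boxes decrease, so they stabilise to a box $\Pi$, on which $X$ has expected rank zero. Both bounds pass to the limit because all variables take values in fixed finite sets. ∎

Call a space $\mathcal L$ of bilinear forms *$K$-rigid* if, for every box $\Pi$, the forms in $\mathcal L$ vanishing on $\Pi$ form a space of dimension at most $\operatorname{codim}\Pi/K$.

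**Proposition 11.** Let $D\ge2$, $q\ge1$, $0<\sigma\le1$ and $K\ge240q\log_2(2D/\sigma)$. If $\mathcal L$ is $K$-rigid and $\dim\mathcal L\le D$, then
$$\sum_{M\in\mathcal L\setminus\{0\}}p^{-\operatorname{rk}M/q}\le\sigma.$$

*Proof.* Assume $\mathcal L\ne0$, and put $\theta=120\log_2(2D)/K\le1/(2q)$. Let $X\in\mathcal L$ have law $\mathbb P(X=M)=p^{-\theta\operatorname{rk}M}/\Sigma$, where $\Sigma$ is the normalising sum. With $r=\mathbb E\operatorname{rk}X>0$, we have
$$\mathbf H(X)=\theta r+\log_p\Sigma.$$

We construct random variables $T_j$, each determining a subspace $\mathcal L_j\le\mathcal L$ that contains $X$, with $\mathbb E\dim\mathcal L_j\le t_j:=2^{-j}D$. Start with $T_0$ constant and $\mathcal L_0=\mathcal L$.

While $t_j\ge\max(1,24r/K)$, put $n=\lfloor Kt_j/(24r)\rfloor\ge Kt_j/(48r)$, and apply Lemma 10 conditionally on $T_j$. The resulting box satisfies
$$\mathbf I(X;\Pi\mid T_j)\le96r/K,\qquad \mathbb E\operatorname{codim}\Pi\le Kt_j/2.$$
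Set $T_{j+1}=(T_j,\Pi)$ and $\mathcal L_{j+1}=\{M\in\mathcal L:M|_\Pi=0\}$. Rigidity gives $\mathbb E\dim\mathcal L_{j+1}\le t_j/2$.

The process stops at some $j\le\log_2(2D)$. Then
$$\mathbf H(X)=\mathbf I(X;T_j)+\mathbf H(X\mid T_j)\le96jr/K+1+24r/K\le1+\theta r.$$
Hence $\Sigma\le p$. Rigidity also implies that every nonzero $M\in\mathcal L$ has rank at least $K$. So the sum in the statement is at most $p^{-K/(2q)}\Sigma\le\sigma$. ∎

A linear system $\ell:H\to\operatorname{Hom}(\Lambda,G^*)$ defines bilinear forms $M_\lambda(x,y)=(\ell_y\lambda)(x)$. Call it *$(q,\sigma)$-regular* if
$$\sum_{\lambda\ne0}p^{-\operatorname{rk}M_\lambda/q}\le\sigma.$$
For integer $q$, regularity implies
$$\kappa_q\le(1+\sigma)^q-1.\tag{10}$$
Indeed, $\kappa_q$ is at most the expected number of nonzero tuples $(\lambda_1,\dots,\lambda_q)$ with $\sum_i\ell_{y_i}\lambda_i=0$. A given tuple satisfies this equation with probability at most $\min_ip^{-\operatorname{rk}M_{\lambda_i}}\le\prod_ip^{-\operatorname{rk}M_{\lambda_i}/q}$.

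Regularity also lets us fill in exceptional rows.

**Lemma 12.** Let $\ell$ be a $(q,1)$-regular system of dimension $D$, with $q\ge4$, and let $B$ be the common zero set of the forms $M_\lambda$. Suppose that $A_y\supseteq B_y$ for all but a proportion $2^{-8}$ of the $y\in H$. Then $B\subseteq(\mathsf{hv})^TA$ for some $T=O(1+\log(D+2)/\log q)$.

*Proof.* Let $Y$ be the set of exceptional rows, of density $\nu\le2^{-8}$. Let $X$ be the set of $x$ such that at least half of the column of $B$ at $x$ lies in $Y$, and let $\mu$ be its density. If $x\notin X$, then $A$ contains more than half of this column, which is a subspace. So $\mathsf vA$ contains all of it.

Put $\omega=e^{2\pi i/p}$. For a form $M$ of rank $r$, the trivial bound and Parseval's identity give
$$\big|\mathbb E_{x\in G,\,y\in H}1_X(x)1_Y(y)\omega^{M(x,y)}\big|\le\min\big(\mu\nu,\ p^{-r/2}(\mu\nu)^{1/2}\big)\le p^{-r/q}(\mu\nu)^{1-1/q}.$$
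Each column of $B$ has density at least $p^{-D}$, and $p^D1_B=\sum_\lambda\omega^{M_\lambda}$. Therefore
$$\mu/2\le\mathbb E\,1_X(x)1_Y(y)\,p^D1_B(x,y)\le2(\mu\nu)^{1-1/q}.$$
It follows that $\mu\le4^q\nu^{q-1}\le\nu^{q/2}$. Moreover, $X$ is empty if $\nu<p^{-D}/2$.

The same argument applies with rows and columns exchanged. After $j$ alternating operations the exceptional proportion is at most $2^{-8(q/2)^j}$. Once it is below $p^{-D}/2$, one more operation removes all exceptions. ∎

## 6. Proof of Theorem 4

A *model* for $A$ consists of a box $G_0\times H_0$, a linear system $\ell:H_0\to\operatorname{Hom}(\Lambda,G_0^*)$, and subspaces $J_y\le G_0^*$ such that
$$A_y\supseteq(P_y+J_y)^\perp\qquad\text{for all }y\in H_0.$$
Annihilators are taken in $G_0$. The *cost* of the model is the codimension of the box, its *dimension* is $\dim\Lambda$, and its *error* is $\mathbb E_{y\in H_0}\dim J_y$.

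For $a\in H$, put $A^a=\{(x,y):(x,a),(x,a+y)\in A\}$. Then
$$A^a\subseteq\mathsf vA,\qquad \mathsf v(A^a)\subseteq\mathsf vA.\tag{11}$$

**Lemma 13.** Let $D\ge2$, $q\ge1$, $0<\sigma\le1$ and $K=480q\log_2(8D/\sigma)$. Suppose that $A$ has a model of cost $c$, dimension $D_0\le D$ and error at most $k$. Then some $A^a$ has a $(q,\sigma)$-regular model of dimension $D_1\le D_0$, error at most $3k$, and cost at most
$$c+(K+1)(D_0-D_1)+D_1.$$

*Proof.* Consider triples $(G_1,Y,\Lambda_1)$, where $G_1\le G_0$, $\Lambda_1\le\Lambda$, and $Y\subseteq H_0$ is a coset of a subspace $H_1$. Call a triple *admissible* if
$$\mathbb E_{y\in Y}\dim J_y\le k\qquad\text{and}\qquad A_y\supseteq G_1\cap(\ell_y\Lambda_1+J_y)^\perp\ \text{ for all }y\in Y.$$
The triple $(G_0,H_0,\Lambda)$ is admissible. Choose an admissible triple minimising
$$\operatorname{codim}(G_1\times H_1)+(K+1)\dim\Lambda_1,$$
and put $D_1=\dim\Lambda_1$. Then $\operatorname{codim}(G_1\times H_1)\le c+(K+1)(D_0-D_1)$.

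Suppose that the forms indexed by a subspace $\Lambda'\le\Lambda_1$ vanish on a box $G'\times H'$ of codimension $c'$ in $G_1\times H_1$. Choose a coset $Y'=a'+H'\subseteq Y$ on which $\dim J_y$ has mean at most $k$. Put $G''=G'\cap(\ell_{a'}\Lambda')^\perp$. The forms indexed by $\Lambda'$ vanish on $G''\times Y'$. So $G''$, $Y'$ and a complement of $\Lambda'$ in $\Lambda_1$ form an admissible triple. Minimality gives
$$c'+\dim\Lambda'\ge(K+1)\dim\Lambda',$$
that is, $\dim\Lambda'\le c'/K$.

Thus $\lambda\mapsto M_\lambda|_{G_1\times H_1}$ is injective on $\Lambda_1$ and has $K$-rigid image. Write $r(\lambda)$ for the rank of this restriction. Proposition 11 gives
$$\sum_{\lambda\in\Lambda_1\setminus\{0\}}p^{-r(\lambda)/(2q)}\le\sigma/4.$$

Choose $a\in Y$ uniformly. Put $G_a=G_1\cap(\ell_a\Lambda_1)^\perp$, and let $r_a(\lambda)$ be the rank of $M_\lambda$ on $G_a\times H_1$. Then $p^{-r_a(\lambda)}$ is the probability, over $y\in H_1$, that $\ell_y\lambda$ agrees on $G_1$ with $\ell_a\lambda'$ for some $\lambda'\in\Lambda_1$. A union bound gives
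$$\mathbb E_a\,p^{-r_a(\lambda)}\le\sum_{\lambda'\in\Lambda_1}p^{-\max(r(\lambda),r(\lambda'))}\le p^{-r(\lambda)/2}\sum_{\lambda'\in\Lambda_1}p^{-r(\lambda')/2}\le2p^{-r(\lambda)/2}.$$
By Jensen's inequality, $\mathbb E_a\sum_{\lambda\ne0}p^{-r_a(\lambda)/q}\le\sigma/2$. Fix $a$ for which this sum is at most $\sigma$ and $\dim J_a\le2k$.

The required model for $A^a$ has box $G_a\times H_1$, the system induced on $\Lambda_1$, and error spaces $(J_a+J_{a+y})|_{G_a}$. ∎

*Proof of Theorem 4.* Let $m_1=C_1m$, where $C_1$ is a sufficiently large integer constant. Let $D=C_2md$, where $C_2$ is sufficiently large in terms of $C_1$. Put $q=4m_1^{12}$ and $\sigma=2^{-11}/q$. The value of $K$ in Lemma 13 is then $O(m^{12}\log(md))$.

We construct models for $A_i=(\mathsf{hv})^iA$ of dimension at most $D$ and error at most $k_i=d/m^i$. The hypothesis gives a model for $A_0$ of cost and dimension zero.

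Suppose that we have a model for $A_i$ and that $k_i>2^{-10}$. Apply Lemma 13 to obtain a regular model for some $A_i^a$. Write $G_1\times H_1$ for its box and $U_y=P_y+J_y$ for its subspaces. By (11), for all $y,z\in H_1$, the row of $\mathsf vA_i$ at $z$ contains both $U_z^\perp$ and $(U_y+U_{y+z})^\perp$. So the row of $A_{i+1}$ at $z$ contains their sum, which is $R(y,z)^\perp$.

By (10), $\kappa_q\le2^{-10}<3k_i$. Apply Proposition 9 with parameters $m_1$ and $3k_i$, obtaining $Z$ and $\ell'$. For each $z$, choose $y$ minimising $\dim(R(y,z)\mid Z+P_z+P'_z)$. Choose a subspace $J'_z$ of that dimension with
$$R(y,z)\subseteq Z+P_z+P'_z+J'_z.$$
The box $Z^\perp\times H_1$, the system $(\lambda,\lambda')\mapsto\ell_z\lambda+\ell'_z\lambda'$ and the spaces $J'_z$, with functionals restricted to $Z^\perp$, form a model for $A_{i+1}$. Its error is $O(k_i/m_1)$, which is at most $k_{i+1}$ by the choice of $C_1$.

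Round $i$ adds $O(mk_i)$ to the dimension. The total added over all rounds is $O(md)$, which is at most $D$ by the choice of $C_2$. This completes the induction.

After $i=O(1+\log d/\log m)$ rounds we have $k_i\le2^{-10}$. Apply Lemma 13 once more, and let $B$ be the variety defined by the resulting regular system on its box. The error is less than $2^{-8}$, so $J_y=0$ for all but a proportion $2^{-8}$ of the rows of the box. By (11), $\mathsf vA_i$ contains the corresponding rows of $B$, and hence so does $\mathsf{hv}A_i$. By Lemma 12, applied inside the box, a further $O(1+\log d/\log m)$ applications of $\mathsf{hv}$ give a set containing $B$.

The variety $B$ uses at most $D=O(md)$ forms. It remains to bound the cost. The dimension drops $D_0-D_1$ in all uses of Lemma 13 sum to at most the total dimension added, so they contribute at most $(K+1)D$. All other contributions are $O(m^{22}(D+d))$ per round, and there are $O(\log d)$ rounds. The total is $O(m^{23}d\log d)$. ∎

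## 7. Proofs of Theorems 1–3

*Proof of Theorems 1 and 2.* Let $\gamma$ be a linear exponent, with associated integer $j$, and choose an integer $s\ge1$ with $2^{s-1}\ge j$. We begin with the reduction used in [4].

The set $Y$ of $y$ for which $A_y$ has density at least $\delta/2$ itself has density at least $\delta/2$. For $y\in Y$, the row of $\mathsf h^sA$ at $y$ contains a subspace $V_y$ of codimension $O(L^\gamma)$. Also, $2^{s-1}Y-2^{s-1}Y$ contains a subspace $H'$ of codimension $O(L^\gamma)$. For every $y\in H'$, the row of $\mathsf v^s\mathsf h^sA$ at $y$ therefore contains an intersection of $2^s$ of the spaces $V_{y'}$. This intersection has codimension at most some integer $d=O(L^\gamma)$, with $d\ge2$.

For $0<\varepsilon\le1$, apply Theorem 4 in $G\times H'$ with $m=\lceil d^{\varepsilon/48}\rceil$. For some $T=O(1/\varepsilon)$ independent of $\delta$, the set $(\mathsf{hv})^T\mathsf v^s\mathsf h^sA$ contains a variety of codimension
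$$O(L^\gamma)+O_\varepsilon(d^{1+\varepsilon/2})=O_{\gamma,\varepsilon}(L^{\gamma+\gamma\varepsilon/2}).$$
Taking $\gamma=2$, by [9, Theorem 5.1], proves Theorem 1. Rescaling $\varepsilon$ proves the first assertion of Theorem 2.

For the converse, we may assume that the word $w$ contains $\mathsf h$. Then $w(S\times H)=(jS-jS)\times H$ for some $j$ depending only on $w$. The row at $0$ of a variety of codimension $r$ is a subspace of codimension at most $r$. ∎

*Proof of Theorem 3.* We first recall a standard consequence of Chang's lemma. Let $S$ have density $\alpha$, and put $\widehat\mu(\xi)=\mathbb E_{x\in S}\,\omega^{-\xi(x)}$. Chang's lemma [2] says that $\Gamma=\{\xi:|\widehat\mu(\xi)|\ge1/2\}$ spans a space of dimension $O(\log(2/\alpha))$. For $x\in\Gamma^\perp$, Parseval's identity gives
$$\sum_\xi|\widehat\mu(\xi)|^{2j}\omega^{\xi(x)}\ge1-4^{1-j}/\alpha.$$
So $\Gamma^\perp\subseteq jS-jS$ once $4^{j-1}>1/\alpha$. Thus, if $\alpha\ge2^{-O(L)}$, taking the difference set $O(\log L)$ times produces a set containing a subspace of codimension $O(L)$.

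Apply this to the columns of $A$. For some $s=O(\log L)$, the set $\mathsf v^sA$ contains $\{x\}\times V_x$ for all $x$ in a set $X$ of density at least $\delta/2$. Here each $V_x$ is a subspace of codimension at most $b=O(L)$.

We now use dependent random choice, as in [7]. Put $\rho(y)=\mathbb P_{x\in X}(y\in V_x)$ and $Y=\{y:\rho(y)<p^{-b}/4\}$. Then
$$\mathbb E_{x\in X}\frac{|V_x\cap Y|}{|V_x|}\le p^b\,\mathbb E_y\,\rho(y)1_Y(y)\le\frac14.$$
Hence, for some $H'=V_{x_0}$, at least three quarters of the $y\in H'$ index rows of $\mathsf v^sA$ of density at least $\delta p^{-b}/8\ge2^{-O(L)}$.

After $O(\log L)$ applications of $\mathsf h$, each of these rows contains a subspace of codimension $O(L)$. Every element of $H'$ is a difference of two such indices. So after one more application of $\mathsf v$, every row indexed by $H'$ contains a subspace of codimension $O(L)$. Now apply Theorem 4 in $G\times H'$ with $m=2$.

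Finally, a transverse set is fixed by both $\mathsf h$ and $\mathsf v$, which gives the last assertion. ∎
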